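\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{cor}{Corollary}

\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title{A short proof of the Tur\'an theorem\\ for 3-uniform linear paths of length 3}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jackowska, Polcyn, and Ruci\'nski found, for every $n$, the Tur\'an number $ex_3(n;P^3_3)$ of the 3-uniform linear path of length 3, together with the unique extremal 3-graph. Their proof builds on the theorem of Cs\'ak\'any and Kahn about triangle-free triple systems. We give a short, self-contained proof of the full result. It makes no use of triangles and rests on one lemma about a pair of disjoint edges.
\end{abstract}

\section{Introduction}

A \emph{3-graph} $H$ is a family of 3-element subsets, called \emph{edges}, of a finite vertex set $V$. We write $|H|$ for the number of edges and $abc$ for $\{a,b,c\}$. The \emph{linear path} $P^3_3$ is the 3-graph with seven vertices and edges $v_1v_2v_3$, $v_3v_4v_5$, $v_5v_6v_7$. A 3-graph with no copy of it is \emph{$P^3_3$-free}. The \emph{Tur\'an number} $ex_3(n;P^3_3)$ is the largest size of a $P^3_3$-free 3-graph on $n$ vertices, and $Ex_3(n;P^3_3)$ is the set of those of this size, up to isomorphism. By $K^3_n$ we denote the complete 3-graph on $n$ vertices, by $S^3_n$ the \emph{full star}, which consists of all $\binom{n-1}2$ triples through one vertex, and by $K^3_6\cup K^3_1$ the clique $K^3_6$ with an isolated vertex added.

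For large $n$, the Tur\'an numbers of $k$-uniform linear paths were found by F\"uredi, Jiang, and Seiver \cite{fjs} when $k\ge4$, and by Kostochka, Mubayi, and Verstra\"ete \cite{kmv} when $k=3$ and the length is at least 4. The path $P^3_3$ was dealt with, for all $n$, by Jackowska, Polcyn, and Ruci\'nski.

\begin{theorem}[\cite{jpr}]\label{main}
$$ex_3(n;P^3_3)=\left\{\begin{array}{lll}
\binom n3 & \text{and}\quad Ex_3(n;P^3_3)=\{K^3_n\} & \text{for } n\le6,\\[2pt]
20 & \text{and}\quad Ex_3(n;P^3_3)=\{K^3_6\cup K^3_1\} & \text{for } n=7,\\[2pt]
\binom{n-1}2 & \text{and}\quad Ex_3(n;P^3_3)=\{S^3_n\} & \text{for } n\ge8.
\end{array}\right.$$
\end{theorem}

The proof in \cite{jpr} has two parts. The 3-graphs with no linear triangle $\{v_1v_2v_3,v_3v_4v_5,\allowbreak v_5v_6v_1\}$ are covered by a theorem which Cs\'ak\'any and Kahn \cite{ck} proved by homological methods, extending a result of Frankl and F\"uredi \cite{ff} to small $n$. For the other 3-graphs, the triples around a fixed triangle are examined with the help of several lists of excluded triples and Hall's theorem.

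In this paper we prove Theorem \ref{main} without either part. The only earlier result we need is the Erd\H os--Ko--Rado theorem for triples, and its short proof is included. The induction is carried out for the following version of the theorem, in which $n=7$ is no longer exceptional.

\begin{theorem}\label{strong}
Let $H$ be a $P^3_3$-free 3-graph with $n\ge7$ vertices, none of them isolated. If $H\neq S^3_n$, then $|H|<\binom{n-1}2$.
\end{theorem}

The idea is that a connected $P^3_3$-free 3-graph with two disjoint edges always has three vertices meeting at most 10 edges, or two vertices meeting at most $n$ edges (Lemma \ref{delete}). We delete these vertices and apply induction.

Only the proof is new: the case $n=7$ of Theorem \ref{strong} follows from the second order Tur\'an number computed in the sequel \cite{jpr2} to \cite{jpr}. That paper is also the closest in method. It separates intersecting from non-intersecting 3-graphs, states Fact \ref{oneone} below, and sorts edges by their intersections with two disjoint edges when a triangle and one more configuration are forbidden as well. The bound 11 of our Lemma \ref{key} appears there in the presence of a triangle. The main results of \cite{jpr2}, however, rely on Theorem \ref{main} and on \cite{ck}. The pair $\{a,b\}$ in the proof of Lemma \ref{delete} resembles the twins of \L uczak and Polcyn \cite{lp} and the locked pairs of Bohman and Zhu \cite{bz}, who described the structure of $P^3_3$-free 3-graphs up to $O(n)$ edges.

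\section{Preliminaries}

From now on, $H$ is a $P^3_3$-free 3-graph with vertex set $V$, where $|V|=n\ge7$. For $U\subseteq V$, let $H[U]$ be the 3-graph on $U$ formed by the edges contained in $U$. An edge \emph{leaves} $U$ if it meets both $U$ and $V\setminus U$. We call $H$ \emph{connected} if every nonempty proper subset of $V$ is left by some edge, and \emph{intersecting} if it has no two disjoint edges. The absence of $P^3_3$ will be used in the following form, which merely restates the definition.

\begin{fact}\label{oneone}
No edge of $H$ meets each of two disjoint edges in exactly one vertex.
\end{fact}

The second fact is the Erd\H os--Ko--Rado theorem \cite{ekr} for triples, with its case of equality. For completeness we recall the standard proof by Katona's circle method \cite{k}.

\begin{fact}\label{ekr}
If $H$ is intersecting and $|H|\ge\binom{n-1}2$, then $H=S^3_n$.
\end{fact}

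\begin{proof}
Arrange $V$ on a circle and call three consecutive vertices an \emph{arc}. The midpoints of pairwise intersecting arcs are at mutual distances at most 2, so, as $n\ge7$, they lie within three consecutive positions. On average over all arrangements, $n|H|/\binom n3\ge3$ arcs are edges. Hence, in every arrangement, the arcs belonging to $H$ are exactly three consecutive ones. In particular, there are distinct $u,a,b,v$ with $uab\notin H$ and $abv\in H$. The arrangements beginning with $u,a,b,v$ or $u,b,a,v$ now show that $v$ forms an edge with every pair in $V\setminus\{u,v\}$. Since $n-2\ge5$, any triple avoiding $v$ is disjoint from one of these edges. So all edges contain $v$.
\end{proof}

\section{The lemmas}

Let $e,f$ be disjoint edges and $U=e\cup f$. Every other edge of $H[U]$ has two vertices in one of $e,f$ and one vertex in the other. We call it an \emph{$e$-edge} or an \emph{$f$-edge}, according to where the two vertices lie. A single edge leaving $U$ restricts both kinds.

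\begin{lemma}\label{key}
Let $e,f$ be disjoint edges, and let $h$ be an edge which meets $f$ and leaves $U=e\cup f$. Then
\begin{enumerate}
\item[(a)] $h\cap e=\emptyset$;
\item[(b)] no $f$-edge meets $h$ in exactly one vertex, and all $f$-edges contain the same pair of vertices of $f$;
\item[(c)] $|H[U]|\le11$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise $h$ has one vertex in each of $e$, $f$, and $V\setminus U$, against Fact \ref{oneone}.

(b) An $f$-edge meets $e$ in exactly one vertex, so the first claim is Fact \ref{oneone} for the disjoint edges $e$ and $h$. It follows that the pair in which an $f$-edge meets $f$ is $f\cap h$ if $|f\cap h|=2$, and $f\setminus h$ if $|f\cap h|=1$.

(c) By (b), there are at most three $f$-edges, so it suffices to show that at most six of the nine possible $e$-edges are present. Write $e=abc$ and $f=xyz$ with $z\notin h$. If no $e$-edge contains $z$, we are done. Otherwise, say, $abz\in H$. We apply Fact \ref{oneone} to the disjoint edges $abz$ and $h$. It shows first that $|f\cap h|\neq1$, so that $f\cap h=\{x,y\}$, and then that none of $acx$, $acy$, $bcx$, $bcy$ is an edge.
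\end{proof}

\begin{cor}\label{six}
If $H$ is connected, then $|H[U]|\le11$ for every set $U$ of six vertices.
\end{cor}

\begin{proof}
The triples in $U$ form ten complementary pairs. So either $|H[U]|\le10$, or $U$ is the union of two disjoint edges. In the latter case apply Lemma \ref{key}(c) to any edge leaving $U$.
\end{proof}

The next lemma supplies the vertices to be deleted in the inductive step.

\begin{lemma}\label{delete}
If $H$ is connected and not intersecting, then there is a set $S\subset V$ such that
\begin{enumerate}
\item[(i)] $|S|=3$ and at most $10$ edges meet $S$, or
\item[(ii)] $|S|=2$, at most $n$ edges meet $S$, and at least three triples in $V\setminus S$ are not edges.
\end{enumerate}
\end{lemma}

\begin{proof}
The intersection graph of the edges of $H$ is connected and not complete. Hence there are disjoint edges $e,f$ and an edge $g$ meeting both. Put $U=e\cup f$. If no edge leaving $U$ meets $e$, then all edges meeting $e$ belong to $H[U]\setminus\{f\}$, and (i) holds with $S=e$ by Corollary~\ref{six}. The same goes for $f$.

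We may thus assume that each of $e,f$ meets an edge leaving $U$, so that Lemma \ref{key} applies also with $e$ and $f$ interchanged. By Fact \ref{oneone} and symmetry, we may assume that $g$ is an $e$-edge, say $e=abc$ and $g\cap e=\{a,b\}$. Let $S=\{a,b\}$, and consider an edge $h$ with $|h\cap S|=1$. If $h$ left $U$, it would miss $f$ by Lemma \ref{key}(a), and so meet $g$ in exactly one vertex, contrary to Lemma \ref{key}(b). Nor is $h$ an $e$-edge, since by Lemma \ref{key}(b) all $e$-edges contain $S$. Therefore $h$ is an $f$-edge. As all $f$-edges contain the same pair of vertices of $f$, there are at most two such edges $h$.

At most $n-2$ edges contain $S$, so at most $n$ edges meet $S$. Finally, fix $w\in V\setminus U$. By Fact \ref{oneone}, the three triples $cwv$, $v\in f$, are not edges. Thus (ii) holds.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{strong}}

\subsection{Proof of Theorem \ref{strong}}

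We use induction on $n$, assuming the theorem for all orders $m$ with $7\le m<n$. (For $n=7$ nothing is assumed.) By Fact \ref{ekr}, we may suppose that $H$ is not intersecting.

\medskip
\noindent{\bf Case 1: $H$ is disconnected.} Then $H$ is a vertex-disjoint union of 3-graphs $H_1,H_2$ without isolated vertices, of orders $n_1,n_2\ge3$. We have $|H_i|\le\binom{n_i+1}2-1$. For $n_i\ge7$ this follows from the induction hypothesis, and for $n_i\le6$ from $|H_i|\le\binom{n_i}3$. Since $n_1n_2\ge3(n-3)$,
$$|H|\le\binom{n+1}2-n_1n_2-2\le\binom{n-1}2-(n-6)<\binom{n-1}2.$$

\medskip
\noindent{\bf Case 2: $H$ is connected.} A set $W$ of $m<n$ vertices spans at most $\binom m3$ edges if $m\le5$, at most 11 edges if $m=6$ (Corollary \ref{six}), and at most $\binom{m-1}2$ edges if $m\ge7$. To see the last bound, discard the isolated vertices of $H[W]$. If at least seven vertices remain, use the induction hypothesis, and otherwise use Corollary \ref{six}.

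Take $S$ from Lemma \ref{delete} and $W=V\setminus S$. Adding the number of edges meeting $S$ to $|H[W]|$, we get the following upper bounds on $|H|$. For $n=7$ in case (ii) we use the three missing triples, which give $|H[W]|\le\binom53-3=7$.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 & n=7 & n=8 & n=9 & n\ge10\\ \hline
\text{(i)} & 10+4 & 10+10 & 10+11 & 10+\binom{n-4}2\\
\text{(ii)} & 7+7 & 8+11 & 9+15 & n+\binom{n-3}2\\ \hline
\binom{n-1}2 & 15 & 21 & 28 & 3n-9+\binom{n-4}2=2n-5+\binom{n-3}2
\end{array}$$
In every column both bounds are smaller than $\binom{n-1}2$. \qed

\subsection{Proof of Theorem \ref{main}}

The path $P^3_3$ has seven non-isolated vertices and two disjoint edges. So $K^3_n$ for $n\le6$, $K^3_6\cup K^3_1$, and $S^3_n$ are all $P^3_3$-free, and the case $n\le6$ is settled.

Let $n\ge7$, and let $m$ be the number of non-isolated vertices of $H$. If $m\le6$, then $|H|\le20$, with equality only if $H$ is $K^3_6$ together with isolated vertices. If $m\ge7$, then Theorem \ref{strong} gives $|H|\le\binom{m-1}2\le\binom{n-1}2$, with $|H|=\binom{n-1}2$ only if $H=S^3_n$. It remains to note that $\binom{n-1}2<20$ for $n=7$, while $\binom{n-1}2>20$ for $n\ge8$. \qed

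\end{document}
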